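# Bounding Constructive Ordinals: Quotient-Inductive Types, Sizes and Borel Determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract** Infinitary quotient-inductive types are constructed by iterating along "sizes", a constructive substitute for ordinals. We show that no adequate substitute can be defined in the type theory of toposes with universes, or in intuitionistic ZF with Replacement. Both theories have realizability models in which every QW-type exists, and yet one recursive ordinal bounds the classical ranks of all well-founded relations. Neither theory proves the negative translation of Borel determinacy, whereas any well-founded notion of size that suffices for the construction implies it. In particular, the Gödel–Gentzen theorem fails for these theories, the choice principle WISC is not conservative, and universes need not pass to sheaves.

## 1 Introduction

A quotient-inductive type (QIT) is declared by listing constructors for its elements together with equations between them. When a constructor has infinitely many arguments, lifting it to a quotient of the type of terms calls for choice. The classical remedy is to alternate term formation and quotienting along a long enough ordinal.

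Fiore, Pitts and Steenkamp [7] isolated a class of QITs, the *QW-types*, and carried out this iteration with Agda's sized types in the role of the ordinals. They asked whether a well-founded ordering could do the same job. Agda's sized types turned out to be unsound. The sequel [8] does use well-founded sizes, but obtains them from the weak choice principle WISC.

One might expect that no axiom is needed once universes are available. Blass's infinitary theory without an initial algebra [5] lives in a model of ZF with no uncountable regular cardinal, and classically a universe supplies such a cardinal.

```
data Tree : Set where
  leaf  : Tree
  node  : (ℕ → Tree) → Tree
  glue  : (p : Prop) → ¬¬p → (p → Tree) → Tree
  const : (p : Prop)(d : ¬¬p)(x : Tree) → glue p d (λ _ → x) ≡ x
```
**Figure 1.** A QW-type that sizes need not reach

Figure 1 gives a test case. Its last two lines say that the carrier is a sheaf for double negation. So Tree is the type of countably branching trees in the subtopos of such sheaves, and it exists in every topos with natural numbers [15]. It contains trees of every rank that is countable in the classical logic of that subtopos. Whether sizes can reach all of these trees is a question about how long constructive ordinals are. We make two contributions.

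First, we construct models with universes, an impredicative type of propositions and all QW-types, in which every well-founded relation has classical rank below a fixed recursive ordinal (Theorem 1). Thus no well-founded ordering can replace sizes in the construction of [7], even if the QW-types are known to exist.

Secondly, we show that adequate sizes have consequences in ordinary mathematics (Section 3). If sizes reach every element of Tree, then the negative translation of Borel determinacy holds. Our models show that this sentence is otherwise unprovable.

The second result concerns the foundations themselves. Friedman [10] extended Gödel's negative translation to ZF using Collection, and Powell [19] did so using an axiom of double complements. We show that Replacement alone is not enough, even with infinitely many universes added. Carneiro [6] recently proved that impredicative type theory with excluded middle and no choice builds a model of ZF. We show that without excluded middle it cannot prove even the negative translation of "ZF has an ω-model".

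**The theories considered**

Let **T** be the extensional type theory of toposes used in [8, Section 2]. It has Π-types, Σ-types, finite types, ℕ, W-types, quotients, universes $\mathcal U_0:\mathcal U_1:\cdots$, and an impredicative Prop with propositional extensionality and unique choice.

Let $\mathrm{IZF_R}$ be Myhill's intuitionistic set theory [16]. Its axioms are Extensionality, Pairing, Union, Power Set, Infinity, and the full schemes of Separation, ∈-Induction and Replacement. Our models are models of a variant **R** with two further features.

- There is a predicate Set, not assumed decidable. Extensionality is postulated only for sets, and the existence axioms produce sets.
- There are transitive sets $\omega\in v_0\in v_1\in\cdots$. Each $v_k$ is closed under pairs, unions, power sets, and images of its members under functions into $v_k$.

The hereditary sets of **R** satisfy $\mathrm{IZF_R}$. The usual interpretation of types as sets [1, 2] interprets **T** in **R**, with $\mathsf{Prop}=\mathcal P(1)$ and with $\mathcal U_k$ consisting of the sets in $v_k$.

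Our metatheory is ZFC with one assumption, which accounts for the universes: *there is a transitive model of ZFC with infinitely many inaccessible cardinals.*

## 2 Sizes

A signature Σ consists of a type $A$ of operations and a family $(B_a)_{a:A}$ of arities. Given a family ε of equations between well-founded Σ-terms, a *QW-type* is an initial Σ-algebra satisfying ε [7]. Let (QW) say that for every Σ and ε in $\mathcal U_k$ there exists such an algebra in $\mathcal U_k$, initial among the algebras of all universes.

**Definition 1.** A *type of sizes* is a type $S$ with a relation $<$ for which induction holds: a subset that contains $i$ whenever it contains all $j<i$ is the whole of $S$.

For a Σ-algebra $X$, define $X^i\subseteq X$ recursively as the set of values of Σ-terms with variables in $\bigcup_{j<i}X^j$. We say that $S$ *exhausts* $X$ if $X=\bigcup_i X^i$.

In [7, Figure 4] and in [8], the approximation of size $i$ is a quotient of a type of terms over the earlier approximations. Its image in any algebra $X$ therefore lies in $X^i$. If that construction produces a QW-type from well-founded sizes, then those sizes exhaust it.

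Write $\varphi^N$ for the Gödel–Gentzen negative translation of φ. For higher-order arithmetic this is the interpretation of φ in the Boolean topos of ¬¬-sheaves. Call a relation ≺ on ℕ a *classical well-order* if (≺ is a well-order)$^N$ holds. For such a relation and any type of sizes, put

$$\Phi(X)=\{n\mid \forall m\prec n.\ \neg\neg(m\in X)\},\qquad \Phi^i=\Phi\Big(\bigcup_{j<i}\Phi^j\Big). \tag{1}$$

Classically, $n\in\Phi^i$ says that the position $|n|$ of $n$ in ≺ is at most the rank of $i$. The least fixed point of Φ is ℕ. Each $\Phi^i$ is ¬¬-stable and downward closed, so $j<i$ implies $\Phi^j\subseteq\Phi^i$.

**Definition 2.** There are *enough sizes* in $\mathcal U_k$ if, for every classical well-order ≺ on ℕ and every $n$, there are a type of sizes $S:\mathcal U_k$ and an $i:S$ with $n\in\Phi^i$.

**Proposition 1.** *In* **T***, each of the following gives enough sizes in some universe:*

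1. *excluded middle;*
2. *WISC, in the form that every family of types in $\mathcal U_0$ has a family of weakly initial sets of covers;*
3. *the existence of a type of sizes that exhausts* Tree.

*Proof.* For (1), take $S=(\mathbb N,\prec)$.

For (2), choose weakly initial sets of covers for all subsets of ℕ. Let $S$ be the W-type whose arities are the domains of these covers, ordered by the immediate subtree relation, and put $X=\bigcup_i\Phi^i$. The cover $\{(n,i)\mid n\in\Phi^i\}\to X$ is refined by a chosen one. This gives a tree $i$ with $X\subseteq\bigcup_{j<i}\Phi^j$. Hence $\Phi(X)\subseteq\Phi^i\subseteq X$, and so $X=\mathbb N$.

For (3), the ¬¬-stable subsets of ℕ form a sheaf. There is therefore a map ρ from Tree to this sheaf with
$$\rho(\mathsf{leaf})=\varnothing,\qquad \rho(\mathsf{node}\,g)=\Phi\Big(\bigcup_m\rho(g\,m)\Big).$$
By recursion on ≺ in the topos of sheaves, define $q_n=\mathsf{node}\,g$, where $g\,m$ is $q_m$ if $m\prec n$ and leaf otherwise. Induction there gives $n\in\rho(q_n)$.

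Suppose $S:\mathcal U_k$ exhausts Tree. Let $O$ be the W-type of trees with arities in $\mathcal U_k$, regarded as a type of sizes. For $o:O$ and a term $t$, let $o+t$ be the tree obtained from $t$ by replacing each variable by $o$.

If $\rho(q)\subseteq\Phi^o$ for all variables $q$ of $t$, then the value $q'$ of $t$ satisfies $\rho(q')\subseteq\Phi^{o+t}$. This is proved by induction on $t$. The cases leaf and node follow from (1). For glue, the conclusion is ¬¬-stable, so we may assume $p$, and then $q'$ is the value of the only immediate subterm.

Now define $o_i$ by recursion on $i:S$. Let $o_{<i}$ have the immediate subtrees $o_j$ for $j<i$. Let $o_i$ have the immediate subtrees $o_{<i}+t$, for all terms $t$ with variables in $\bigcup_{j<i}\mathsf{Tree}^j$. Then $q\in\mathsf{Tree}^i$ implies $\rho(q)\subseteq\Phi^{o_i}$. Apply this to $q_n$. □

For a primitive recursive well-order ≺ on ℕ of type δ, let $\mathrm Z_\delta$ be Zermelo set theory with choice, together with the axiom "≺ is isomorphic to an ordinal δ for which $V_\delta$ exists". For example, $V_{\delta+\omega}$ is an ω-model of $\mathrm Z_\delta$. The following is proved in Section 4.

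**Theorem 1.** *There are a primitive recursive well-order ≺ on ℕ, of type δ, and a number $n_0$ with the following property. Every ω-model $M$ of $\mathrm Z_\delta$ gives a nontrivial realizability model of* **R***, and hence of* **T** *and $\mathrm{IZF_R}$, in which:*

- *(a) for each sentence φ of second-order arithmetic, $\varphi^N$ holds if and only if $M\models\varphi$;*
- *(b) $n_0\notin\Phi^i$ for every type of sizes $S$, in any universe, and every $i:S$;*
- *(c)* (QW) *holds.*

## 3 Quotient-inductive types and Borel determinacy

By (a), the relation ≺ is a classical well-order in these models. Part (b) and Proposition 1 now answer the question about sizes.

**Corollary 1.** *It is consistent with* **T** + (QW) *that no type of sizes exhausts* Tree*, that WISC fails, and that some monotone operator on $\mathcal P(\mathbb N)$ has a least fixed point reached by no well-founded iteration.* □

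Let BD be the sentence of second-order arithmetic saying that every game on ℕ given by a Borel code is determined. It is a theorem of ZF. We use three classical results.

- **(M)** Classical higher-order logic proves BD from the hypothesis that, for each countable α, there is a well-order containing α infinite cardinals. This is Martin's theorem [13], which uses only countably many iterations of the power set. As usual, choice is removed by working in an initial segment of $L[r]$, where $r$ is the code, and using $\Pi^1_1$-absoluteness.
- **(F)** Second-order arithmetic proves that BD implies, for each countable well-order α, the existence of a countable ω-model of Zermelo set theory with choice in which $V_\alpha$ exists. This is due to Friedman [9]; see also [12].
- **(I)** If a recursive extension of $\mathrm{ACA}_0$ has a countable ω-model, then it has one which satisfies "there is no countable coded ω-model of this theory" [21, Theorem VIII.5.6].

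**Proposition 2.** *In* **T***, the existence of enough sizes implies $\mathrm{BD}^N$.*

*Proof.* Given a classical well-order ≺ and a number $n$, take $S:\mathcal U_k$ and $i:S$ with $n\in\Phi^i$. By well-founded recursion into $\mathcal U_k$, let $X_j$ be the type of ¬¬-stable subsets of $\mathbb N+\sum_{l<j}X_l$.

Pass to the topos of ¬¬-sheaves. There $S$ is still well-founded, since induction for stable predicates is a special case of induction. The rank of $i$ is at least $|n|$, and each $X_j$ is the full power set of $\mathbb N+\sum_{l<j}X_l$. Since ≺ and $n$ were arbitrary, the power set can be iterated along every countable ordinal in this topos. Taking Hartogs numbers gives the hypothesis of (M). □

**Theorem 2.** **R** + (QW) *proves neither $\mathrm{BD}^N$ nor* (ZF has an ω-model)$^N$. *The same therefore holds for* **T** + (QW) *and for $\mathrm{IZF_R}$.*

*Proof.* Let Γ be the set of sentences of second-order arithmetic whose negative translations are provable in **R** + (QW). It contains full second-order arithmetic and is closed under classical deduction. It is recursively enumerable, hence recursively axiomatizable. By Theorem 1, the reals of every ω-model of $\mathrm Z_\delta$ satisfy Γ. In particular Γ has a countable ω-model.

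Suppose Γ contains one of the two sentences, and let $K$ be any ω-model of Γ. Then $K$ contains a coded ω-model $M$ of $\mathrm Z_\delta$. For BD this follows from (F), since $K$ regards ≺ as a well-order. For the other sentence, take the constructible part of an ω-model of ZF.

The reals of $M$ form an ω-model of Γ coded in $K$. Since $K$ is an ω-model of full second-order arithmetic, it computes their satisfaction relation correctly. So every ω-model of Γ satisfies "there is a countable coded ω-model of Γ", contradicting (I). □

**Corollary 2.** *None of the three hypotheses of Proposition 1 is conservative over* **T***, or over* **T** + (QW)*, for negative sentences of second-order arithmetic. Nor is ZF conservative over $\mathrm{IZF_R}$ for such sentences.* □

**Corollary 3.** *There is a model of* **T** *whose topos of ¬¬-sheaves has no universe containing its natural numbers object and subobject classifier.*

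*Proof.* The sentence $\mathrm{BD}^N$ is ¬¬-stable, so $\mathbf T+\neg\mathrm{BD}^N$ is consistent. In a nontrivial model of this theory, the sheaves form a nontrivial Boolean topos refuting BD. One universe there would suffice to run the proof of Proposition 2 with $S=(\mathbb N,\prec)$. □

## 4 Construction of the models

The construction combines McCarty's realizability for set theory [14], the potential and actual realizers of modified realizability in the form used by van Oosten [17], and Myhill's use of provability [16]. Potential realizability takes place *inside a formal theory*. Actual realizability takes place in $M$, over the countably many closed terms of that theory. The main new step is the pruning argument of Section 4.2, which validates Replacement.

### 4.1 Names, objects and realizers

Let **L** be ZFC + $V=L$ + "there are infinitely many inaccessible cardinals", with symbols for its definable Skolem functions. Let $\kappa_0<\kappa_1<\cdots$ denote the first inaccessibles. By our standing assumption, **L** has a transitive model.

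Inside **L**, a *name* $a$ consists, recursively, of an ordinal *tag* $\tau(a)$ and a set of pairs $(n,c)$, where $n$ is a number and $c$ is a name. We write $c\in_n a$ for such a pair, and call $c$ a *member* of $a$ with *label* $n$. The rank $\operatorname{rk}a$ is the least ordinal that is at least $\tau(a)$ and exceeds the ranks of all members. The names of rank below β form a set, of cardinality less than $\kappa_k$ when $\beta<\kappa_k$. Tags are 0 unless specified; other tags are needed only in Section 4.4.

By a *term* we mean a closed term that **L** proves to be a name. Put $s\lhd t$ if $\mathbf L\vdash s\in_n t$ for some numeral $n$. This relation is recursively enumerable. It is well-founded, as one sees by interpreting the terms in a transitive model. Its ranks $|t|$ are therefore all less than some recursive ordinal $\delta_0$.

Fix a primitive recursive well-order ≺ of type $\delta=\omega\cdot(\delta_0+2)$, and let $n_0$ be its element in position $\delta_0$. For the rest of the section we work in an ω-model $M$ of $\mathrm Z_\delta$. It computes provability in **L** and the ordinals $|t|$ correctly.

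**Definition 3.** An *object* is a pair $x=(x^\circ,x^\bullet)$, where $x^\circ$ is a term and $x^\bullet$ is a set of pairs $(n,y)$ such that $y$ is an object and $\mathbf L\vdash y^\circ\in_n x^\circ$. We say that $x$ lies *over* $x^\circ$, and write $y\in_n x$ for $(n,y)\in x^\bullet$.

This is a recursion along ⊲. Objects over $t$ belong to $V_{\omega\c(|t|+2)}$ up to a fixed coding, so the objects form a set. We shall be free with the coding; all that matters is that the step from $s\lhd t$ to $t$ raises the set-theoretic rank by a finite amount.

Write $e\cdot n$ for Kleene application, with the indexing chosen so that $0\cdot n=0$. Let $\langle e_0,e_1,e_2\rangle$ be a recursive bijective coding of triples with $\langle0,0,0\rangle=0$, and abbreviate $\langle d,e,0\rangle$ to $\langle d,e\rangle$. Let $[n,d]$ be a recursive bijection from $\mathbb N^2$ to the *positive* integers.

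For each formula φ with names as parameters, the formula $e\triangleright\varphi$ of **L**, read "$e$ potentially realizes φ", is defined as follows. The atomic clauses are a recursion on ranks.

| φ | $e\triangleright\varphi$ holds when |
|---|---|
| $\bot$ | always |
| $\mathrm{Set}(a)$ | $e=0$, or $\tau(a)=0$ |
| $a\in b$ | $e=0$, or $e=[n,d]$ and $d\triangleright a=c$ for some $c\in_n b$ |
| $a=b$ | ($e_2=0$, or $\tau(a)=\tau(b)$), and $e_0\cdot n\triangleright c\in b$ for all $c\in_n a$, and $e_1\cdot n\triangleright c\in a$ for all $c\in_n b$ |
| $\psi\wedge\chi$ | $e_0\triangleright\psi$ and $e_1\triangleright\chi$ |
| $\psi\vee\chi$ | $e_0=0$ and $e_1\triangleright\psi$, or $e_0\neq0$ and $e_1\triangleright\chi$ |
| $\psi\to\chi$ | $e\cdot d\triangleright\chi$ whenever $d\triangleright\psi$ |
| $\forall x\,\psi$, $\exists x\,\psi$ | $e\triangleright\psi(a)$ for all, respectively some, names $a$ |

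An assertion about $e\cdot n$ includes the assertion that it is defined. By induction, $0\triangleright\varphi$ for every φ. Think of 0 as raising an exception.

For objects $\vec x$, we say that $e$ *realizes* $\varphi(\vec x)$, and write $e\Vdash\varphi(\vec x)$, when both of the following hold.

1. $\mathbf L\vdash e\triangleright\varphi(\vec x^{\,\circ})$.
2. The corresponding clause of the table holds with $\Vdash$ and objects in place of ▷ and names, *with exceptions forbidden*. That is, nothing realizes ⊥, the clauses for Set and ∈ require $e\ne0$, and the clause for = requires $e_2\neq0$. The conditions on tags are already covered by 1.

Most verifications below are one argument read twice. The *first pass* takes place in **L**, for ▷ and arbitrary names. The *second pass* takes place in $M$, for $\Vdash$ and objects. The instances of condition 1 needed in the second pass are instances of the first pass. This is because actual members and realizers are provably potential ones, and **L** proves all true computation equations. We point out the places where the passes differ. Likewise, a definition of a name by listing its members also defines an object, by reading it in both passes.

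**Lemma 1.** *The realized sentences are consistent and closed under intuitionistic logic with equality.*

*Proof.* Nothing realizes ⊥, and $0$ realizes $\bot\to\varphi$. The other logical axioms and rules are realized by the usual combinators.

For equality, the recursion theorem provides
$$\iota=\langle\lambda n.[n,\iota],\ \lambda n.[n,\iota],\ 1\rangle,\qquad e^{-1}=\langle e_1,e_0,e_2\rangle,$$
$$d;e=\big\langle\lambda n.\,(d_0\cdot n)*e,\ \ \lambda n.\,(e_1\cdot n)*d^{-1},\ \ d_2e_2\big\rangle .$$
Here $[m,d']*e=[l,d';e']$ if $e_0\cdot m=[l,e']$, and $u*e=0$ if $u=0$ or if $u=[m,d']$ with $e_0\cdot m=0$.

Induction on the name or object shows that ι realizes $a=a$. If $e$ realizes $a=b$, then $e^{-1}$ realizes $b=a$. If $d$ realizes $a=b$ and $e$ realizes $b=c$, then $d;e$ realizes $a=c$, by induction on $b$. The operations $*$ and ; give substitution in ∈, and multiplication by $e_2$ gives substitution in Set. □

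We shall use the standard simplified clauses for bounded quantifiers. They are uniformly equivalent to the official ones, by $[n,\iota]$ in one direction and by substitution in the other.

- $e$ realizes $(\forall x\in a)\varphi$ if $e\cdot n$ realizes $\varphi(c)$ for all $c\in_n a$.
- $[n,d]$ realizes $(\exists x\in a)\varphi$ if $d$ realizes $\varphi(c)$ for some $c\in_n a$. In the first pass, 0 does so too.

### 4.2 The axioms

Let β be a closed term denoting an ordinal. Let $R_\beta$ be the name whose members, all with label 0, are the names of rank below β. As an object, its members are all $z$ with $\mathbf L\vdash\operatorname{rk}z^\circ<\beta$. Interpret $v_k$ by $R_{\kappa_k}$.

**Lemma 2.** *The axioms of* **R** *other than Replacement and the closure of $v_k$ under images are realized.*

*Proof.* *Extensionality.* From realizers $e,e'$ of the two inclusions and $p,q$ of $\mathrm{Set}(a)$ and $\mathrm{Set}(b)$, form $\langle e,e',pq\rangle$.

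*Separation.* Let $\{x\in a\mid\varphi\}$ have $c$ as a member with label $\langle n,e\rangle$ whenever $c\in_n a$ and $e$ realizes $\varphi(c)$. The required implications just pack and unpack labels. This name has rank at most $\operatorname{rk}a$.

*∈-Induction.* Suppose $e$ realizes $\forall x\,((\forall y\in x)\varphi(y)\to\varphi(x))$. Choose $g$ with $g\cdot n\simeq e\cdot g$. Induction on $x$ shows that $e\cdot g$ realizes $\varphi(x)$.

*Pairing, Union, Power Set.* Members of members of $R_\beta$ are members of $R_\beta$, so $[0,\iota]$ witnesses that $R_\beta$ is transitive. If $y$ is a subset of $x\in_0R_\beta$, then $y$ equals $\{z\in x\mid z\in y\}$ by Extensionality, and the latter is a member of $R_\beta$. So $R_\beta$ contains all subsets of its members, with a realizer independent of β. Any two names or objects are members of some $R_\beta$, and Separation gives the three axioms. For members of $v_k$ we can take $\beta<\kappa_k$, so that $R_\beta\in_0v_k$. This gives the corresponding closure properties of $v_k$.

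*Infinity.* Let $\bar n$ have the members $\bar m\in_m\bar n$ for $m<n$, and let $\bar\omega$ have the members $\bar n\in_n\bar\omega$. From $n$ we compute realizers showing that $\bar n$ has a successor in $\bar\omega$, and that it is either empty or the successor of an element of $\bar\omega$. Finally $\bar\omega\in_0v_0$ and $v_k\in_0v_{k+1}$. □

For Replacement there is a difficulty. The witnesses found in the second pass lie over terms chosen outside **L**, and nothing bounds the ranks of those terms. We use uniqueness to cut the witnesses down.

**Definition 4.** The *pruning* $a{\restriction}e$ is defined by recursion on $a$. It has the member $c{\restriction}d$ with label $n$ whenever $c\in_n a$ and $e_0\cdot n=[m,d]$ for some $m$. Its tag is $\tau(a)$ if $e_2\ne0$, and 0 otherwise.

**Lemma 3.** *There is a recursive function* pr *such that:*

1. **L** *proves that if $e\triangleright a=b$, then $\operatorname{rk}(a{\restriction}e)\le\operatorname{rk}b$ and $\mathrm{pr}(e)\triangleright a=a{\restriction}e$;*
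2. *if $e\Vdash x=y$, then $\mathrm{pr}(e)\Vdash x=x{\restriction}e$.*

*Proof.* By the recursion theorem, take $\mathrm{pr}(e)_2=e_2$ and
$$\mathrm{pr}(e)_0\cdot n=[n,\mathrm{pr}(d)],\qquad \mathrm{pr}(e)_1\cdot n=[n,\mathrm{pr}(d)^{-1}]\qquad\text{if } e_0\cdot n=[m,d],$$
with both values 0 if $e_0\cdot n=0$.

For (1), argue by induction on $a$. Let $c\in_n a$. If $e_0\cdot n=0$, then $c$ contributes no member to $a{\restriction}e$, and 0 potentially realizes $c\in a{\restriction}e$. If $e_0\cdot n=[m,d]$, then $d\triangleright c=c'$ for some $c'\in_m b$. By induction,
$$\operatorname{rk}(c{\restriction}d)\le\operatorname{rk}c'<\operatorname{rk}b\qquad\text{and}\qquad \mathrm{pr}(d)\triangleright c=c{\restriction}d .$$
The tag of $a{\restriction}e$ is either 0 or $\tau(b)$. Both claims follow.

For (2), use the same induction. Now $e_2\neq 0$, and $e_0\cdot n\ne0$ for every label $n$ occurring in $x^\bullet$, so no exception is raised. □

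**Proposition 3.** *Replacement is realized, and so is the closure of each $v_k$ under images.*

*Proof.* From a realizer of $(\forall x\in a)\exists!y\,\varphi(x,y)$ we compute $r_n$ and $e_n$ from $n$, such that for every $x\in_n a$:

- $r_n$ realizes $\varphi(x,y)$ for some $y$;
- if $r_n$ realizes both $\varphi(x,y)$ and $\varphi(x,y')$, then $e_n$ realizes $y=y'$.

Inside **L**, let β be least such that, for every member $x$ of $a$ and every number $r$, if $r\triangleright\varphi(x,b)$ for some name $b$, then this holds for some $b$ of rank below β. We claim that
$$\lambda n.\ \big\langle[0,\mathrm{pr}(e_n)],\ r_n\big\rangle\quad\text{realizes}\quad(\forall x\in a)\,\exists y\,(y\in R_\beta\wedge\varphi(x,y)).$$

In the first pass, let $x\in_n a$, and let $y$ be *any* name with $r_n\triangleright\varphi(x,y)$. There is a $b$ of rank below β with $r_n\triangleright\varphi(x,b)$, and then $e_n\triangleright y=b$. By Lemma 3(1), $y{\restriction}e_n$ has rank below β, and $[0,\mathrm{pr}(e_n)]\triangleright y\in R_\beta$.

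In the second pass, let $x\in_n a$ and take an object $y$ with $r_n\Vdash\varphi(x,y)$. Instantiating the first pass at $x^\circ$ and $y^\circ$ gives $\mathbf L\vdash\operatorname{rk}(y^\circ{\restriction}e_n)<\beta$. So the object $y{\restriction}e_n$ is a member of $R_\beta$. Since $e_n\Vdash y=y$, Lemma 3(2) gives $[0,\mathrm{pr}(e_n)]\Vdash y\in R_\beta$. This proves the claim.

For $v_k$, let $a\in_0v_k$, and suppose that the witnesses are asserted to lie in $v_k$. At label $n$, the realizer of the bounded existential quantifier is either 0, in which case we return 0, or $[0,r_n]$ with a witness of rank below $\kappa_k$. Repeat the argument, defining β from witnesses of rank below $\kappa_k$ only. There are fewer than $\kappa_k$ pairs $(x,r)$, so $\beta<\kappa_k$ and $R_\beta\in_0v_k$. The image is a subset of $R_\beta$, and so lies in $v_k$. □

### 4.3 Negative sentences and ordinals

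The number 0 potentially realizes everything, and $0\cdot d=0$. Therefore
$$\neg\varphi\text{ is realized}\iff 0\Vdash\neg\varphi\iff\varphi\text{ is not realized}. \tag{2}$$

*Proof of Theorem 1(a).* For an object $X$, let $\hat X=\{n\mid\bar n\in X\text{ is realized}\}$. Every real $Y$ of $M$ is $\hat X$ for an object $X$ that is realized to be a subset of $\bar\omega$. Indeed, take $X$ over $\bar\omega^\circ$ with the members $\bar n\in_nX$ for $n\in Y$. Here we use that $\bar m=\bar n$ is realized only if $m=n$, since **R** decides equations between numerals.

We claim that $0\Vdash\varphi^N(\bar n,X)$ if $M\models\varphi(n,\hat X)$, and that $\varphi^N(\bar n,X)$ has no realizer otherwise; likewise for several parameters. For atomic φ this is (2). The translated formulas are built from such cases and ⊥ by ∧, →, quantification over $\bar\omega$, and quantification over subsets of $\bar\omega$. Each induction step follows from the clauses for $\Vdash$ and the equations $0_0=0_1=0\cdot d=0$. For the last kind of quantifier we also use the preceding paragraph. □

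*Proof of Theorem 1(b).* In **R**, define $\Phi^x$ as in (1), by ∈-recursion on $x$. Replacement collapses any well-founded relation by $c(i)=\{c(j)\mid j<i\}$, and $\Phi^i=\Phi^{c(i)}$. It is therefore enough to realize $\forall x\,\neg(n_0\in\Phi^x)$.

We show by induction on $|n|$ that if $\bar n\in\Phi^x$ is realized, then $|n|\le|x^\circ|$. For each $m\prec n$, the theory **R** proves
$$\bar n\in\Phi^x\ \to\ \neg\neg(\exists y\in x)\ \bar m\in\Phi^y.$$
By (2), some member $y$ of the object $x$ has $\bar m\in\Phi^y$ realized. Hence $|m|\le|y^\circ|<|x^\circ|$. This holds for all $m\prec n$, so $|n|\le|x^\circ|$.

Since $|x^\circ|<\delta_0=|n_0|$, the formula $\bar n_0\in\Phi^x$ is never realized. So 0 realizes the required sentence. □

### 4.4 QW-types

Part (b) rules out constructing QW-types by iteration inside the model. We prove a Löwenheim–Skolem property instead.

Let $(a,b)$ be the Kuratowski pair of names or objects, formed using the labels 0 and 1 for unordered pairs. Equality of such pairs is uniformly equivalent to equality of their components.

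**Proposition 4.** *The following is realized. For all sets $A,B\in v_k$ there is a $K\in v_k$ with this property. For every set $Y$ and function $s$, some $Z\subseteq Y$ is the image of a partial function on $K$ and is closed under $s$: if $a\in A$, $g$ is a partial function from $B$ to $Z$, and $s(a,g)=y\in Y$, then $y\in Z$.*

*Proof.* We may assume $A,B\in_0v_k$.

*Step 1: a supply of indices.* Let $p$ be the name with the two members $A^\circ$ and $B^\circ$, and put $\mu=\beth_{|p|}$. By induction along ⊲, an object over $t$ has at most $\beth_{|t|}$ members. So $A^\bullet$ and $B^\bullet$ have cardinality at most μ.

For a name $a$, let $a^+$ have as members $\bar\omega$ and the $c^+$ for members $c$ of $a$, all with label 0. By induction, $|t^+|\ge\omega+|t|$ for every term $t$.

Define the *collapse* of an object to be the set of collapses of its members. Two inductions show that objects realized to be equal have the same collapse, and that every set of rank at most $|t|$ is the collapse of an object over $t$. Hence there are $2^\mu$ objects over $p^+$ with distinct collapses.

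Inside **L**, let ν be the infinite cardinal counting the members of $A^\circ$, the members of $B^\circ$ and the numbers, and put $\lambda=2^\nu$. For $\xi<\lambda$, let $w_\xi$ have the members of $p^+$ and the tag ξ. Take $K=R_\beta$, where $\beta<\kappa_k$ exceeds the ranks of all $w_\xi$.

*Step 2: two closure arguments.* Let $Y$ and $s$ be given. Call a name or object *simple over* a set $C$ if its members are the pairs $(b,c_{n,b})$, with label $n$, for some partial function $(n,b)\mapsto c_{n,b}\in C$ defined on numbers $n$ and members $b$ of $B$.

Inside **L**, choose a set of names $C=\{c_\xi\mid\xi<\lambda\}$ with the following property.

> (C) Let $a$ be a member of $A^\circ$, let $g$ be simple over $C$, and let $r$ be a number. If $r\triangleright s(a,g)=c$ for some name $c$, then this holds for some $c\in C$.

Such a set is obtained by closing off in $\nu^+$ steps, since $\lambda^\nu=\lambda$.

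In the same way, choose in $M$ a set $D$ of at most $2^\mu$ objects with the following property.

> (D) Let $a$ be a member of $A$, let $g$ be an object simple over $D$, let $r,m$ be numbers, and let $t$ be a term. If some $y\in_mY$ over $t$ has $r\Vdash s(a,g)=y$, then some such $y$ lies in $D$.

Define the name $Z^\circ$ by putting $y\in_{\langle m,e\rangle}Z^\circ$ when
$$y\in_mY^\circ,\qquad e\triangleright y=y,\qquad e\triangleright y=c_\xi\ \text{ for some }\xi<\lambda .$$
Define the object $Z$ over it by putting $y\in_{\langle m,e\rangle}Z$ when
$$y\in_mY,\qquad y\in D,\qquad e\Vdash y=y,\qquad \mathbf L\vdash y^\circ\in_{\langle m,e\rangle}Z^\circ .$$
The inclusion $Z\subseteq Y$ is realized by $\langle m,e\rangle\mapsto[m,\iota]$.

*Step 3: $Z$ is closed.* Let $a$ be a member of $A$ and $y\in_mY$. Suppose we have realizers showing that $g$ is a partial function from $B$ to $Z$ and that $s(a,g)=y$.

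Replace $g$ by the equal set separated from the product of $B$ and $Z$. We may then assume that every member of $g$ with label $n$ is a pair $(b,z)$ of members of $B$ and $Z$, and that the label of $z$ is computable from $n$. Let $e_n$ be the second component of that label.

Since $g$ is single-valued, we can compute $f_n$ that realizes $z=z'$ whenever $(b,z)\in_ng$ and $(b,z')\in_ng$. Put $d_n=f_n;e_n$. Let $d$ be the code of an equality realizer with $d_2=1$ that preserves labels and, at label $n$, compares first components by ι and second components by $d_n$, using $d_n^{-1}$ in the backward direction.

In **L**, for each $(n,b)$ occurring in $g^\circ$, choose one $z'$ with $(b,z')\in_ng^\circ$, and then $c_{n,b}\in C$ with $e_n\triangleright z'=c_{n,b}$. Every $z$ with $(b,z)\in_ng^\circ$ satisfies $d_n\triangleright z=c_{n,b}$ and $d_n\triangleright z=z$. The resulting name $g^*$ is simple over $C$, and
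$$d\triangleright g^\circ=g^*,\qquad d\triangleright g^\circ=g^\circ. \tag{3}$$

In $M$, for each $(n,b)$ occurring in $g^\bullet$, keep just one member $(b,z')$. This gives an object $g'$ over $g^\circ$ that is simple over $D$. For every $(b,z)\in_ng$ we have $f_n\Vdash z=z'$ and $e_n\Vdash z'=z'$. With the second part of (3), this yields $d\Vdash g=g'$.

Transport the realizer of $s(a,g)=y$ along $d$, using substitution. The result is a single number $r$ with
$$r\triangleright s(a,g^*)=y\quad\text{(first pass)},\qquad r\Vdash s(a,g')=y\quad\text{(second pass)}.$$
Let $e$ be obtained by applying the realizer for single-valuedness of $s$ to two copies of $r$.

In the first pass, (C) gives $c\in C$ with $r\triangleright s(a,g^*)=c$. So $e\triangleright y=c$ and $e\triangleright y=y$, and hence $y\in_{\langle m,e\rangle}Z^\circ$.

In the second pass, (D) gives $y'\in D$ over the same term as $y$, with $y'\in_mY$ and $r\Vdash s(a,g')=y'$. So $e\Vdash y'=y'$ and $e\Vdash y=y'$. The first pass, instantiated at $y^\circ$, shows that $y'\in_{\langle m,e\rangle}Z$.

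In both passes, $[\langle m,e\rangle,e]$ realizes $y\in Z$.

*Step 4: $Z$ is indexed by $K$.* By Step 1, choose objects $(p^+,X_y)$, for $y\in D$, with distinct collapses.

Define the name $\pi^\circ$ by putting $(w_\xi,y)\in_{\langle m,e\rangle}\pi^\circ$ whenever $y\in_{\langle m,e\rangle}Z^\circ$ and $e\triangleright y=c_\xi$. The object π has, with label $\langle m,e\rangle$, the pair of the objects $(w_\xi,X_y)$ and $y$ whenever $y\in_{\langle m,e\rangle}Z$ and ξ is a closed term with
$$\mathbf L\vdash\xi<\lambda\ \wedge\ e\triangleright y^\circ=c_\xi .$$
For each member of $Z$ there is such a ξ, by the Skolem functions. So π is realized to be a subset of $K\times Z$ with image $Z$.

It remains to realize that π is single-valued. Take members with labels $\langle m,e\rangle$ and $\langle m',e'\rangle$, second components $y$ and $y'$, and a realizer $q$ of the equality of their first components. Return 0 if $q_2=0$, and $e;e'^{-1}$ otherwise.

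In the first pass, $q_2\ne0$ forces the two tags to be the same ξ. Then $e\triangleright y=c_\xi$ and $e'\triangleright y'=c_\xi$, as required. In the second pass, $q_2\neq0$ and the first components have the same collapse. So $y$ and $y'$ are the same object, and both $e$ and $e'$ realize $y=y$. □

*Proof of Theorem 1(c).* Argue in **R** together with the statement of Proposition 4. Given Σ and ε in $v_k$, apply that statement to $A$ and $B=\bigcup_aB_a$. Every algebra satisfying ε then has a subalgebra isomorphic to one carried by a quotient of a subset of $K$.

The algebras that satisfy ε and have such carriers form a set in $v_k$. Their product lies in $v_k$, satisfies ε, and has a homomorphism to every algebra satisfying ε. Let $Q$ be the least subalgebra of this product. Two homomorphisms out of $Q$ agree on a subalgebra, and hence are equal. So $Q$ is initial. □

Lemmas 1 and 2 and Proposition 3 show that **R** is realized. This completes the proof of Theorem 1.

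## 5 Conclusion

Universes, impredicativity and QW-types together do not supply the ordinals needed for the iterative construction of QW-types. Adequate sizes require a further axiom, one that yields new theorems about games on the natural numbers. We end with related work and the questions that remain.

*Constructive ordinals.* Taylor [23] studied notions of intuitionistic ordinal and the difficulty of proving Hartogs' lemma for them. Bauer and Lumsdaine [3] showed that there need not be enough *trichotomous* ordinals. Theorem 1 applies to all well-founded relations. Constructions of initial algebras from constructive ordinals are given in [18] and [4]. Corollary 1 shows that no such method can reach all least fixed points of monotone operators in **T** alone.

*Existence of QITs.* Blass [5] showed, assuming large cardinals, that QW-types can fail to exist in ZF, and Swan [22] identified a class that always exists there. Our separation goes in a different direction: the QW-types exist, but the approximations by sizes do not converge to them. Note that (QW) asserts existence. We have not constructed an operation assigning to each theory a QW-type in the same universe.

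*Replacement and Collection.* Friedman and Ščedrov [11] separated $\mathrm{IZF_R}$ from its version with Collection, using a Kripke model built over a model of classical set theory. In our models, (2) makes the layer supplied by **L** invisible to negation, although that layer still bounds all ranks. This is what gives the results on negative sentences.

*Consistency strength.* For an impredicative type theory with one universe and no elimination of propositions into types, Rathjen [20] determined the strength in terms of Zermelo set theory with an initial segment of the cumulative hierarchy. Theorem 1 gives a bound of similar shape, in ω-logic, in the presence of unique choice and Replacement. It does not decide whether **T** proves the consistency of ZF, because we use the soundness of **L** to know that ⊲ is well-founded. By Theorem 2, such a proof could not proceed by constructing an ω-model of ZF under the negative translation.

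*Conservativity of QW-types.* WISC is not conservative over **T** for second-order arithmetic. We do not know whether (QW) by itself is.

## References

1. P. Aczel. On relating type theories and set theories. In *TYPES '98*, LNCS 1657, 1999.
2. B. Barras. Sets in Coq, Coq in Sets. *J. Formalized Reasoning* 3(1), 2010.
3. A. Bauer and P. L. Lumsdaine. On the Bourbaki–Witt principle in toposes. *Math. Proc. Cambridge Philos. Soc.* 155, 2013.
4. B. van den Berg. Initial algebras from constructive ordinals. arXiv:2607.25460, 2026.
5. A. Blass. Words, free algebras, and coequalizers. *Fund. Math.* 117, 1983.
6. M. Carneiro. CIC + EM ⊢ Con(ZF): the consistency of ZF in type theory with excluded middle and no choice. arXiv:2609.23143, 2026.
7. M. P. Fiore, A. M. Pitts and S. C. Steenkamp. Constructing infinitary quotient-inductive types. In *FoSSaCS 2020*, LNCS 12077.
8. M. P. Fiore, A. M. Pitts and S. C. Steenkamp. Quotients, inductive types, and quotient inductive types. *Log. Methods Comput. Sci.* 18(2), 2022.
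9. H. Friedman. Higher set theory and mathematical practice. *Ann. Math. Logic* 2, 1971.
10. H. Friedman. The consistency of classical set theory relative to a set theory with intuitionistic logic. *J. Symbolic Logic* 38, 1973.
11. H. Friedman and A. Ščedrov. The lack of definable witnesses and provably recursive functions in intuitionistic set theories. *Adv. Math.* 57, 1985.
12. S. Hachtman. Calibrating determinacy strength in levels of the Borel hierarchy. *J. Symbolic Logic* 82, 2017.
13. D. A. Martin. Borel determinacy. *Ann. of Math.* 102, 1975.
14. D. C. McCarty. Realizability and recursive set theory. *Ann. Pure Appl. Logic* 32, 1986.
15. I. Moerdijk and E. Palmgren. Wellfounded trees in categories. *Ann. Pure Appl. Logic* 104, 2000.
16. J. Myhill. Some properties of intuitionistic Zermelo–Fraenkel set theory. In *Cambridge Summer School in Mathematical Logic*, LNM 337, 1973.
17. J. van Oosten. The modified realizability topos. *J. Pure Appl. Algebra* 116, 1997.
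18. A. M. Pitts and S. C. Steenkamp. Constructing initial algebras using inflationary iteration. In *ACT 2021*, EPTCS 372.
19. W. C. Powell. Extending Gödel's negative interpretation to ZF. *J. Symbolic Logic* 40, 1975.
20. M. Rathjen. Constructive Zermelo–Fraenkel set theory, power set, and the calculus of constructions. In *Epistemology versus Ontology*, Springer, 2012.
21. S. G. Simpson. *Subsystems of Second Order Arithmetic*, 2nd edition. Cambridge University Press, 2009.
22. A. W. Swan. A class of higher inductive types in Zermelo–Fraenkel set theory. arXiv:2005.14240, 2020.
23. P. Taylor. Intuitionistic sets and ordinals. *J. Symbolic Logic* 61, 1996.
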